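\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[OT2,T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,amscd}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\QZ}{\mathbb{Q}/\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Lt}{\otimes^{\mathbf{L}}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
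\DeclareMathOperator{\Inf}{Inf}

\begin{document}

\title{\textbf{A short proof of duality for abelian varieties over function fields of curves over $\C((t))$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

\subsection{Context and motivation}

Two classical duality theorems relate an abelian variety $A$ to its dual $A^t$. Over a $p$-adic field, Tate \cite{Tat58} identified the group of $A$-torsors with the Pontryagin dual of the group of points of $A^t$. Over a number field, the Cassels--Tate pairing \cite{Tat63} puts the Tate--Shafarevich groups of $A$ and $A^t$ in duality modulo their divisible subgroups.

Colliot-Th\'el\`ene and Harari \cite{CTH} proved similar dualities for finite modules and tori over $\C((t_0))((t_1))$ and over function fields of curves over $\C((t_0))$. For abelian varieties the statements have to change, because an abelian variety over the residue field $\C((t_0))$ can have non-trivial torsors (Ogg \cite{Ogg}). The right statements are due to Izquierdo \cite[Th\'eor\`eme 0.2]{Izq}. The local pairing acquires a divisible kernel, and this kernel must serve as the local condition in one of the two Tate--Shafarevich groups.

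In \cite{Izq}, divisibility is proved twice, by unrelated methods. Locally, it comes from counting $n$-torsion for every $n$ with the help of Ogg's theorem. Globally, it comes from $\ell$-adic cohomology with compact support and two diagram chases. The second chase requires an explicit description of the local kernel, which in turn requires Grothendieck's results on component groups and a hypothesis on the N\'eron models.

The purpose of this article is to derive both dualities from a single observation: \emph{duality for the finite modules ${}_nA$, used in two consecutive degrees, already forces the kernel of the duality map for $A$ to be divisible.} This takes three lines and is the same locally and globally. We need neither Ogg's theorem, nor $\ell$-adic cohomology, nor duality for component groups. The global duality no longer depends on the local theorem, and it holds with no hypothesis on the N\'eron models.

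\subsection{Organisation of the article}

Section 1 recalls duality with finite coefficients and proves the observation above (Proposition \ref{key}). Section 2 proves the main theorem. To state it, put $F=\C((t_0))((t_1))$ and let $K$ be the function field of a smooth projective geometrically integral curve $X$ over $\C((t_0))$. The completion $K_v$ at each closed point $v$ is isomorphic to $F$. For $A$ over $F$, let
$$H^1_\perp(F,A)\subseteq H^1(F,A)$$
be the subgroup orthogonal to $A^t(F)$ under Tate's pairing. For $A$ over $K$, put
\begin{align*}
\Sha^1(A)&=\{x\in H^1(K,A): x_v=0\text{ for all }v\},\\
\Sha^1_\perp(A)&=\{x\in H^1(K,A): x_v\in H^1_\perp(K_v,A)\text{ for all }v\}.
\end{align*}
A bar denotes the quotient by the maximal divisible subgroup. The other notation is in \S\ref{notation}.

\begin{theorem}\label{main}
\begin{itemize}
\item[(i)] Let $A$ be an abelian variety over $F$, and let $B$ be the abelian part of its reduction over $\C((t_0))$. Let $g$ and $\tau$ be the dimensions of the abelian and toric parts of the reduction of $B$ over $\C$, and put $m(A)=4g+2\tau$. Tate's pairing gives an exact sequence
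$$0\to(\QZ)^{m(A)}\to H^1(F,A)\to (A^t(F)^\wedge)^D\to 0,$$
so the last two groups are isomorphic modulo divisible subgroups. We have $0\le m(A)=m(A^t)\le 4\dim A$, and $m(A)=0$ if and only if $B$ has very bad reduction. If the special fibre of the N\'eron model of $A$ is connected, the kernel $H^1_\perp(F,A)$ is the explicit group $H^1_{nrs}(F,A)$ of \cite{Izq}, and it contains $H^1_{nr}(F,A)$.

\item[(ii)] For every abelian variety $A$ over $K$ there is a canonical perfect pairing
$$\overline{\Sha^1(A)}\times\overline{\Sha^1_\perp(A^t)}\to\QZ.$$
The induced pairing $\Sha^1(A)\times\Sha^1(A^t)\to\QZ$ has left kernel $\Sha^1(A)\cap\Sha^1_\perp(A)_{div}$ and right kernel $\Sha^1(A^t)\cap\Sha^1_\perp(A^t)_{div}$.

Let $Z$ be the set of $v$ with $m(A_{K_v})=0$. If the special fibre of the N\'eron model of $A_{K_v}$ is connected for all $v\notin Z$, then $\Sha^1_\perp(A)=\Sha^1_{nrs}(A)$ and $\Sha^1_\perp(A^t)=\Sha^1_{nrs}(A^t)$.
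\end{itemize}
\end{theorem}

The definition of $H^1_{nrs}$ is recalled in \S\ref{local}. The group $\Sha^1_{nrs}$ consists of the classes that are trivial at each $v\in Z$ and lie in $H^1_{nrs}$ at each $v\notin Z$. Thus Theorem \ref{main} contains \cite[Th\'eor\`eme 0.2]{Izq}. We also obtain the prime-by-prime refinements given there (Corollary \ref{compare} and Remark \ref{fixedV}). Section 3 is a complement, which carries the global argument over to higher local fields.

\subsection{Sources}

Proposition \ref{key} is an elementary form of a familiar principle: if a morphism of complexes is a quasi-isomorphism modulo every integer, its cone has uniquely divisible cohomology. The local case of the diagram in its proof is in \cite[Lemme 2.1]{Izq}, where it is used for surjectivity. The Euler characteristic count for $m(A)$ and the symmetry argument in Corollary \ref{sym} are shortened versions of arguments in \cite{Izq}. The construction of the Cassels--Tate pairing through compact supports follows \cite[II.5]{Mil} and \cite{HS05}, and the device of shrinking the curve until a subgroup stabilises follows \cite{HS16} and \cite{Izq}. No result of \cite{Izq} is used in the proofs.

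\subsection{Notation}\label{notation}

\textbf{Abelian groups.} For an abelian group $G$ we write ${}_nG$ for the $n$-torsion and $G\{\ell\}$ for the $\ell$-primary torsion. We put $G^\wedge=\varprojlim G/n$ and $T_\ell G=\varprojlim {}_{\ell^r}G$. The maximal divisible subgroup is $G_{div}$, and $\overline G=G/G_{div}$. The group of characters $G\to\QZ$ (continuous if $G$ is profinite) is $G^D$, and $G^*$ is the subgroup of characters of finite order. If every $G/n$ is finite, then $G^*=(G^\wedge)^D$.

A torsion group $G$ is of \emph{cofinite type} if every ${}_nG$ is finite. Then $G\{\ell\}$ is the sum of a finite group and finitely many copies of $\Q_\ell/\Z_\ell$. Hence its subgroups satisfy the descending chain condition, and $G\{\ell\}^*$ is the dual of the finite group $\overline G\{\ell\}$. As in \cite{Izq}, a pairing of torsion groups is called \emph{perfect} if on $\ell$-primary parts it is a perfect pairing of finite groups, for every $\ell$.

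\medskip\noindent
\textbf{Fields.} We put $k=\C((t_0))$, so that $F=k((t_1))$, and we fix an isomorphism $\hat\Z(1)\cong\hat\Z$. The maximal unramified extension of $F$ is $L$, and $\Gamma=\Gal(L/F)$. Both $\Gamma$ and the absolute Galois group of $L$ are isomorphic to $\hat\Z$. We put $H^1_{nr}(F,A)=H^1(\Gamma,A(L))$. The henselisation and strict henselisation of $K$ at $v$ are $K_v^h$ and $K_v^{sh}$.

\medskip\noindent
\textbf{Cohomology.} All sheaves are \'etale. For an open subset $j:V\hookrightarrow X$ we put $H^r_c(V,-)=H^r(X,j_!-)$.

\medskip\noindent
\textbf{Reduction.} Let $A$ be an abelian variety over a discretely valued field of residue characteristic $0$. We write $A_0$ for the special fibre of its N\'eron model, $A_0^0$ for the identity component, and $\Phi(A)$ for the group of geometric components. The group $A_0^0$ is an extension of an abelian variety (the \emph{abelian part}) by the product of a torus (the \emph{toric part}) and a vector group. The reduction is \emph{very bad} if the abelian and toric parts are both trivial.

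\section{Preliminaries}

\subsection{Duality with finite coefficients}

For a finite $\hat\Z$-module $M$, the groups $H^0(\hat\Z,M)$ and $H^1(\hat\Z,M)$ are the kernel and cokernel of one endomorphism of $M$, and the higher cohomology vanishes. In particular
\begin{equation}\label{zhat}
|H^0(\hat\Z,M)|=|H^1(\hat\Z,M)|,\qquad H^0(\hat\Z,M^D)=H^1(\hat\Z,M)^D.
\end{equation}

We treat two situations together:
\begin{itemize}
\item $S=\Spec F$, with $e=2$ and $H^r_c=H^r$;
\item $S=V$, a non-empty open subset of $X$, with $e=3$.
\end{itemize}
The only duality theorem we import is the following. It is obtained through the Hochschild--Serre spectral sequence, from two applications of \eqref{zhat} in the first case, and from \eqref{zhat} and Poincar\'e duality for $V_{\bar k}$ in the second.

\begin{theorem}[{\cite{CTH}, \cite[\S2]{IzqF}}]\label{finite}
There are isomorphisms $H^e_c(S,\Gm)\cong\QZ$. They are compatible with the maps $H^3_c(V',\Gm)\to H^3_c(V,\Gm)$ for $V'\subseteq V$, and with the boundary maps $\Br K_v=\Br K_v^h\to H^3_c(V,\Gm)$ for $v\notin V$. For every finite locally constant sheaf $M$ on $S$ with Cartier dual $M'$, the cup product
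$$H^r(S,M)\times H^{e-r}_c(S,M')\to\QZ$$
is a perfect pairing of finite groups.
\end{theorem}

\subsection{Abelian schemes}

Let $\cA$ be an abelian scheme over $S$, with dual $\cA^t$. The Poincar\'e biextension is a morphism $\cA\Lt\cA^t\to\Gm[1]$. It induces the Weil pairing, which makes ${}_n\cA^t$ the Cartier dual of ${}_n\cA$ (see \cite[VII.3.6.5, VIII.2]{SGA7}). If $\iota$ and $\delta$ denote the inclusion and the boundary map of the Kummer sequence $0\to{}_n\cA\to\cA\xrightarrow{n}\cA\to0$, or of the one for $\cA^t$, the cup products for the two pairings are related by the standard formulas
\begin{equation}\label{adj}
\delta x\cup y=\pm\,x\cup\iota y,\qquad x\cup\delta y=\pm\,\iota x\cup y.
\end{equation}
The biextension gives duality maps
$$f^r:H^r(S,\cA)\to G^r,\qquad\text{where } G^r=H^{e-1-r}_c(S,\cA^t)^D.$$
For $S=\Spec F$ and $r=1$, this is the map given by Tate's pairing.

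\begin{proposition}\label{key}
The kernel of $f^r$ is divisible, and the image of $f^r$ contains every character of finite order.
\end{proposition}

\begin{proof}
Fix $n\ge1$. The Kummer sequence of $\cA$ and the dual of that of $\cA^t$ give, for every $r$, a diagram with exact rows
$$\begin{CD}
0@>>>H^{r-1}(S,\cA)/n@>>>H^r(S,{}_n\cA)@>>>{}_nH^r(S,\cA)@>>>0\\
@.@VV{f^{r-1}}V@VV{\cong}V@VV{f^r}V\\
0@>>>G^{r-1}/n@>>>H^{e-r}_c(S,{}_n\cA^t)^D@>>>{}_nG^r@>>>0.
\end{CD}$$
It commutes up to sign by \eqref{adj}, and the middle arrow is bijective by Theorem \ref{finite}. So the right arrow is surjective, which is the second assertion, and the left arrow is injective.

Let $x\in\Ker f^r$. Injectivity in the diagram of degree $r+1$ gives $x=ny$ for some $y$. Then $f^r(y)\in{}_nG^r$, so surjectivity in degree $r$ gives $z$ with $nz=0$ and $f^r(z)=f^r(y)$. Now $y-z\in\Ker f^r$ and $x=n(y-z)$.
\end{proof}

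\subsection{Reduction and Herbrand quotients}

Fix a prime $\ell$ and put $q(G)=|{}_\ell G|/|G/\ell|$ when both terms are finite. By the snake lemma, $q$ is multiplicative in short exact sequences. It equals $1$ on finite groups and on uniquely divisible groups. Over $F$ or $L$, an isogeny has finite kernel and cokernel on points, because finite modules have finite $H^1$. Since $A$ and $A^t$ are isogenous,
\begin{equation}\label{isog}
q(A(F))=q(A^t(F)),\qquad q(A(L))=q(A^t(L)).
\end{equation}

Let $A$ be an abelian variety over a henselian discretely valued field $E$ with residue field $\kappa$ of characteristic $0$. The N\'eron model is smooth and multiplication by any $n\geq 1$ on it is \'etale. By Hensel's lemma, $A(E)\to A_0(\kappa)$ is therefore surjective with uniquely divisible kernel. Hence
\begin{equation}\label{red}
A(E)/\ell\cong A_0(\kappa)/\ell,\qquad q(A(E))=q(A_0^0(\kappa)).
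\end{equation}

\section{Abelian varieties over the function field of a curve over $\C((t))$}

\subsection{Local study}\label{local}

Let $A$ be an abelian variety over $F$, and let $B$, $g$, $\tau$ and $m(A)$ be as in Theorem \ref{main}(i).

\begin{theorem}\label{loc}
The map $H^1(F,A)\to(A^t(F)^\wedge)^D$ is surjective, and its kernel $H^1_\perp(F,A)$ is isomorphic to $(\QZ)^{m(A)}$. Moreover $m(A^t)=m(A)$.
\end{theorem}

\begin{proof}
Write $N=H^1_\perp(F,A)$. The group $H^1(F,A)$ is torsion, so Proposition \ref{key} gives an exact sequence
$$0\to N\to H^1(F,A)\to A^t(F)^*\to0$$
with $N$ divisible. The groups $A^t(F)/n\subseteq H^1(F,{}_nA^t)$ are finite, so $A^t(F)^*=(A^t(F)^\wedge)^D$. It remains to compute $|{}_\ell N|$ for each prime $\ell$.

Put $M={}_\ell A$. The Hochschild--Serre spectral sequence for $L/F$, together with \eqref{zhat} and Theorem \ref{finite}, gives
\begin{align*}
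|H^1(F,M)|&=|H^1(\Gamma,H^0(L,M))|\cdot|H^0(\Gamma,H^1(L,M))|\\
&=|H^0(F,M)|\cdot|H^2(F,M)|=|{}_\ell A(F)|\cdot|{}_\ell A^t(F)|.
\end{align*}
Hence, by the Kummer sequence and \eqref{isog},
$$|{}_\ell N|=\frac{|{}_\ell H^1(F,A)|}{|A^t(F)/\ell|}=\frac{|H^1(F,M)|}{|A(F)/\ell|\cdot|A^t(F)/\ell|}=q(A(F))\,q(A^t(F))=q(A(F))^2.$$
This number is unchanged when $A$ and $A^t$ are exchanged.

Let $R$ be the kernel of $A_0^0\to B$, the product of a torus and a vector group. The group $H^1(k,R)$ has finite exponent by Hilbert 90, and it is divisible because $k$ has cohomological dimension $1$. So it is zero. Thus $0\to R(k)\to A_0^0(k)\to B(k)\to0$ is exact, and $R(k)/\ell=H^1(k,{}_\ell R)$, whence $q(R(k))=1$ by \eqref{zhat}. Applying \eqref{red} to $A$ and then to $B$, we find
$$q(A(F))=q(A_0^0(k))=q(B(k))=q(B_0^0(\C))=\ell^{2g+\tau}.$$
The last equality holds because $B_0^0(\C)$ is divisible with $\ell^{2g+\tau}$ points killed by $\ell$. So $|{}_\ell N|=\ell^{m(A)}$.
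\end{proof}

Since $g+\tau\le\dim B\le\dim A$, we have $m(A)\le4\dim A$. Also $m(A)=0$ if and only if $g=\tau=0$, that is, if and only if $B$ has very bad reduction. We now turn to the explicit description of the kernel.

\begin{lemma}\label{div}
If $\ell$ does not divide $|\Phi(A)|$, then it does not divide $|\Phi(A^t)|$, and $A(L)$ and $A^t(L)$ are $\ell$-divisible.
\end{lemma}

\begin{proof}
N\'eron models commute with the extension $L/F$, and $A_0^0(\bar k)$ is divisible. So \eqref{red} gives $A(L)/\ell\cong\Phi(A)/\ell$, and likewise for $A^t$. By \eqref{zhat} and the Weil pairing, $|{}_\ell A(L)|=|{}_\ell A^t(L)|$. By \eqref{isog}, it follows that $|A(L)/\ell|=|A^t(L)/\ell|$.
\end{proof}

Suppose that $\ell\nmid|\Phi(A)|$, and let $n$ run over the powers of $\ell$. We recall \cite[D\'efinition 2.10]{Izq}. By Lemma \ref{div} and \eqref{zhat},
$${}_nH^1(L,A)=H^1(L,{}_nA)=({}_nA^t(L))^D.$$
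A class $x\in{}_nH^1(F,A)$ thus restricts to a $\Gamma$-invariant character of ${}_nA^t(L)$, which is the same as a character $\chi_x$ of $H^1(\Gamma,{}_nA^t(L))$. As $A^t(L)$ is $\ell$-divisible, there are exact sequences of finite groups
$$0\to A^t(F)/n\xrightarrow{\ \delta_0\ }H^1(\Gamma,{}_nA^t(L))\to{}_nH^1_{nr}(F,A^t)\to0,$$
and these remain exact in the inverse limit. The group $H^1_{nrs}(F,A,\ell)$ is the inverse image of the subgroup $(T_\ell H^1_{nr}(F,A^t))^D$ under the map
$$\chi:H^1(F,A)\{\ell\}\to\Big(\varprojlim_n H^1(\Gamma,{}_nA^t(L))\Big)^D.$$
In other words, $x$ lies in $H^1_{nrs}(F,A,\ell)$ if and only if $\chi_x\circ\delta_0=0$. The sum of these groups over all $\ell\nmid|\Phi(A)|$ is $H^1_{nrs}(F,A)$.

\begin{proposition}\label{nrs}
If $\ell\nmid|\Phi(A)|$, then $H^1_\perp(F,A)\{\ell\}=H^1_{nrs}(F,A,\ell)$, and there is an exact sequence
$$0\to H^1_{nr}(F,A)\{\ell\}\to H^1_{nrs}(F,A,\ell)\to(T_\ell H^1_{nr}(F,A^t))^D\to0.$$
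\end{proposition}

\begin{proof}
Let $x\in{}_nH^1(F,A)$, with lift $\tilde x\in H^1(F,{}_nA)$, and let $P\in A^t(F)$. The Kummer class $\delta P$ is $\Inf(\delta_0P)$. So \eqref{adj} and the multiplicativity of the Hochschild--Serre spectral sequence give, in $H^2(F,\mu_n)=H^1(\Gamma,H^1(L,\mu_n))$,
$$x\cup P=\pm\,\tilde x\cup\Inf(\delta_0P)=\pm\Res(\tilde x)\cup\delta_0P=\pm\chi_x(\delta_0P).$$
This proves the first assertion. For the second, $\chi$ has kernel $H^1_{nr}(F,A)\{\ell\}$ by inflation--restriction. It is surjective because $H^2(\Gamma,{}_nA(L))=0$, so that $H^1(F,{}_nA)$ maps onto $H^1(L,{}_nA)^\Gamma$.
\end{proof}

This completes the proof of Theorem \ref{main}(i).

\subsection{Global study}\label{global}

Now let $A$ be an abelian variety over $K$. The letter $V$ always denotes a non-empty open subset of $X$ over which $A$ extends to an abelian scheme $\cA$. Consider the map
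$$H^1_c(V,\cA)\to H^1(V,\cA).$$
Let $D(V)$ be its image, and let $E(V)\subseteq H^1(V,\cA^t)$ be the subgroup orthogonal to its kernel. Cup product then defines a pairing $D(V)\times E(V)\to\QZ$.

\begin{lemma}\label{DE}
\begin{itemize}
\item[(i)] The group $H^1(V,\cA)$ is the subgroup of $H^1(K,A)$ formed by the classes that are unramified at every $v\in V$. It is torsion of cofinite type.
\item[(ii)] $D(V)=\{x\in H^1(V,\cA):x_v=0\text{ for all }v\notin V\}$.
\item[(iii)] $E(V)=\{y\in H^1(V,\cA^t):y_v\in H^1_\perp(K_v,A^t)\text{ for all }v\notin V\}$.
\end{itemize}
\end{lemma}

\begin{proof}
The points of a smooth variety over a henselian discretely valued field are dense in its points over the completion \cite[3.6, Corollary 10]{BLR}. So a torsor under $A$ is trivial (or unramified) over $K_v$ if and only if it is so over $K_v^h$.

(i) Let $\eta:\Spec K\to V$ be the generic point. We have $\cA=\eta_*A$ by the N\'eron property, so the sequence
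$$0\to H^1(V,\cA)\to H^1(K,A)\to H^0(V,R^1\eta_*A)$$
is exact. The stalk of $R^1\eta_*A$ is $H^1(K_v^{sh},A)$ at a closed point $v$, and zero at the generic point. This proves the first claim. The group ${}_nH^1(V,\cA)$ is finite, being a quotient of $H^1(V,{}_n\cA)$.

(ii) This follows from the exact sequence attached to $j_!\cA\to Rj_*\cA$:
$$\bigoplus_{v\notin V}A(K_v^h)\xrightarrow{\ \partial\ }H^1_c(V,\cA)\to H^1(V,\cA)\to\bigoplus_{v\notin V}H^1(K_v^h,A).$$

(iii) Cup product with $y$ is induced by a morphism $\cA\to\Gm[2]$ in the derived category of $V$, so it commutes with $\partial$ up to sign. By Theorem \ref{finite}, we get $\partial P\cup y=\pm P\cup y_v$ in $\QZ$ for $P\in A(K_v^h)$. Thus $y\in E(V)$ if and only if $y_v$ is orthogonal to $A(K_v^h)$ for all $v\notin V$. Choose $n\geq 1$ with $ny=0$. The subgroup $nA(K_v)$ is open, because multiplication by $n$ is \'etale. By density, $A(K_v)=A(K_v^h)+nA(K_v)$. So $y_v$ is orthogonal to $A(K_v^h)$ if and only if it is orthogonal to $A(K_v)$.
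\end{proof}

For $V'\subseteq V$, the map $H^1_c(V',\cA)\to H^1_c(V,\cA)$ commutes with the maps to $H^1(K,A)$, and with cup product by any $y\in H^1(V,\cA^t)$. Hence $D(V')\subseteq D(V)$, restriction sends $E(V)$ into $E(V')$, and the pairings for $V$ and $V'$ agree on $D(V')\times E(V)$. Every closed point lies outside some $V$, and $H^1(K,A^t)=\varinjlim H^1(V,\cA^t)$. Lemma \ref{DE} therefore gives
$$\Sha^1(A)=\bigcap_VD(V),\qquad\Sha^1_\perp(A^t)=\varinjlim_VE(V).$$
We obtain a pairing $\Sha^1(A)\times\Sha^1_\perp(A^t)\to\QZ$. Its value on $(x,y)$ is $\tilde x\cup y$, for any $V$ with $y\in E(V)$ and any lift $\tilde x\in H^1_c(V,\cA)$ of $x$.

\begin{theorem}\label{glob}
This pairing induces a perfect pairing $\overline{\Sha^1(A)}\times\overline{\Sha^1_\perp(A^t)}\to\QZ$.
\end{theorem}

\begin{proof}
By Proposition \ref{key} applied to $\cA^t$, the map from the torsion group $H^1(V,\cA^t)$ to $H^1_c(V,\cA)^*$ is surjective with divisible kernel. By definition, $E(V)$ is the inverse image of the subgroup $D(V)^*$. So
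\begin{equation}\label{EV}
E(V)\to D(V)^*\quad\text{is surjective with divisible kernel.}
\end{equation}
Fix a prime $\ell$. By the descending chain condition, $D(V)\{\ell\}=\Sha^1(A)\{\ell\}$ for all small enough $V$. Take $\ell$-primary parts in \eqref{EV} and pass to the direct limit over these $V$. A direct limit of divisible groups is divisible, so
$$\Sha^1_\perp(A^t)\{\ell\}\to\Sha^1(A)\{\ell\}^*=\big(\overline{\Sha^1(A)}\{\ell\}\big)^D$$
is surjective with divisible kernel. The target is finite, so the kernel is the maximal divisible subgroup.
\end{proof}

\begin{corollary}\label{sym}
The restricted pairing $\Sha^1(A)\times\Sha^1(A^t)\to\QZ$ has left kernel $\Sha^1(A)\cap\Sha^1_\perp(A)_{div}$ and right kernel $\Sha^1(A^t)\cap\Sha^1_\perp(A^t)_{div}$.
\end{corollary}

\begin{proof}
The right kernel is given by Theorem \ref{glob}. Let $x\in\Sha^1(A)$ and $y\in\Sha^1(A^t)$, and choose lifts $\tilde x\in H^1_c(V,\cA)$ and $\tilde y\in H^1_c(V,\cA^t)$. Both $\tilde x\cup y$ and $x\cup\tilde y$ equal the product $\tilde x\cup\tilde y$ on $X$ for the pairing $j_!\cA\Lt j_!\cA^t\to j_!\Gm[1]$. The Poincar\'e biextension of $A^t$ is the transpose of that of $A$. So exchanging $A$ and $A^t$ transposes the restricted pairing up to sign, and the left kernel is given by Theorem \ref{glob} for $A^t$.
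\end{proof}

The local theory is needed only now, to identify the local conditions with those of \cite{Izq}.

\begin{corollary}\label{compare}
Let $\ell$ be a prime that does not divide $|\Phi(A_{K_v})|$ for any $v\notin Z$. Then $\Sha^1_\perp(A)\{\ell\}=\Sha^1_{nrs}(A)\{\ell\}$ and $\Sha^1_\perp(A^t)\{\ell\}=\Sha^1_{nrs}(A^t)\{\ell\}$.
\end{corollary}

\begin{proof}
At $v\in Z$, the groups $H^1_\perp(K_v,A)$ and $H^1_\perp(K_v,A^t)$ vanish by Theorem \ref{loc}. At $v\notin Z$, Lemma \ref{div} allows us to apply Proposition \ref{nrs} to both $A$ and $A^t$.
\end{proof}

If the special fibres outside $Z$ are connected, every $\ell$ satisfies this condition. This completes the proof of Theorem \ref{main}.

\begin{remark}\label{fixedV}
For a fixed $V$, \eqref{EV} shows that $\overline{D(V)}\times\overline{E(V)}\to\QZ$ is perfect. For $\ell$ as in Corollary \ref{compare}, the $\ell$-primary part of this statement is \cite[Th\'eor\`eme 2.23]{Izq}, by Lemma \ref{DE} and the same identification of local conditions.
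\end{remark}

\section{Curves over higher local fields}

This section is not needed for Theorem \ref{main}. Let $d\geq1$, and let $X$ now be a smooth projective geometrically integral curve over $\C((t_0))\dots((t_d))$ or over $k'((t_2))\dots((t_d))$, with $k'$ a $p$-adic field. For an abelian variety $A$ over its function field $K$, put $\tilde A=\varinjlim_n {}_nA^t\otimes\mu_n^{\otimes d}$, and define $\tilde{\cA}$ over $V$ in the same way. Tensoring the Poincar\'e biextension with $\QZ(d)[-1]$ gives a pairing
$$\cA\Lt\tilde{\cA}\to\QZ(d+1)[1].$$
Let $\Sha^{d+1}_\perp(\tilde A)$ be the group of classes in $H^{d+1}(K,\tilde A)$ that are orthogonal to $A(K_v)$ for every $v$.

\begin{theorem}
There is a canonical perfect pairing $\overline{\Sha^1(A)}\times\overline{\Sha^{d+1}_\perp(\tilde A)}\to\QZ$.
\end{theorem}

\begin{proof}
Theorem \ref{finite} holds with $\QZ(d+1)$ in place of $\Gm$, with $e=d+2$ for $K_v$ and $e=d+3$ for $V$; see \cite[\S\S1--2]{IzqF}. The sheaf $\tilde{\cA}$ is divisible, and ${}_n\tilde{\cA}$ is the sheaf of homomorphisms ${}_n\cA\to\QZ(d+1)$. The proof of Proposition \ref{key} thus shows that the map from the torsion group $H^{d+1}(V,\tilde{\cA})$ to $H^1_c(V,\cA)^*$ is surjective with divisible kernel. Now replace $H^1(-,\cA^t)$ by $H^{d+1}(-,\tilde{\cA})$ in \S\ref{global}. The proofs of Lemma \ref{DE} and Theorem \ref{glob} apply unchanged, since the only other property of these groups that they use is that they commute with the limit over $V$.
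\end{proof}

Over these fields, \cite{Izq} also gives criteria for the vanishing of the local kernels and describes them in some cases. We do not reprove those results.

\end{document}
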